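# Exact spin-current shot noise and a quasiparticle-to-magnon transition in a one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin Fano factor of a junction between repulsive Fermi gases has been predicted to rise from one toward two as magnon tunneling overtakes quasiparticle tunneling. That prediction rests on the random phase approximation and on an approximate tunneling Hamiltonian treated to lowest order. We solve the low-bias problem in one dimension without approximating the interaction. For an opaque barrier the crossover becomes a sharp transition: the Fano factor tends to exactly one or exactly two, according to a Bethe-ansatz criterion valid at every repulsion and every partial polarization. At strong polarization the jump occurs at $mg/n=2\pi$. In that limit we also obtain the Fano factor explicitly for every transparency of the barrier, with no adjustable parameter. A transparent barrier transmits carriers of fractional spin.

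*Introduction.*—Two-terminal experiments with ultracold fermions allow each spin component to be biased separately while the interaction is tuned [1]. A basic question is what carries the spin across such a junction. A single atom transfers one unit of $\hbar/2$. An exchange of two atoms with opposite spins transfers two units and no mass, and is the itinerant counterpart of magnon tunneling [2].

Shot noise can separate these processes, just as it can separate atoms from pairs in an attractive gas [3]. Zhang, Tajima, and Liang [4] proposed this test for three-dimensional repulsive gases. They found that the spin Fano factor $F$ grows smoothly with the repulsion, reaching about $1.85$. Their reservoirs are treated in the mean-field and random phase approximations. Their spin-flip amplitude is quadratic in the transmission amplitude, so its rate is of the same order as the omitted fourth-order one-body terms. Whether magnons dominate in a controlled theory was therefore left open.

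Nonperturbative results exist in one dimension. The spin-exchange operator appears in the theory of a barrier in an unpolarized Luttinger liquid [5,6], but contact repulsion never makes it dominant there. For polarized fermions, Hikihara, Furusaki, and Matveev [7] numerically evaluated the exponents of single-particle tunneling and backscattering from the Bethe ansatz. We build on their formulation. Pâţu, Gamayun, and Moca [8] recently obtained exact counting statistics across a general barrier, but at infinite repulsion, where spin exchange is frozen. That a composite carrier can dominate the low-bias noise is known from quantum Hall edges [9].

In this work we determine the low-bias spin noise of the one-dimensional gas at finite repulsion. We first prove inequalities for the Bethe-ansatz dressed charges that identify the leading tunneling process at all couplings and polarizations. They give a transition from $F=1$ to $F=2$. For a strongly polarized gas we then sum the tunneling of majority atoms to all orders. The physical input that we take from the literature is the Luttinger-liquid description of the gas, and "exact" means asymptotically exact at low bias within that description.

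*Model.*—We set $\hbar=1$ and work at zero temperature. The Hamiltonian is

$$
H=\int dz\Big[\sum_\sigma\psi_\sigma^\dagger\Big(-\frac{\partial_z^2}{2m}+U(z)\Big)\psi_\sigma+g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big]. \tag{1}
$$

A short-range, spin-independent barrier $U$ separates two semi-infinite reservoirs of density $n$. We define the coupling $\gamma=mg/n\in(0,\infty)$ and the minority fraction $x=n_\downarrow/n\in(0,1/2)$. The biases $V_\sigma=\mu_{\sigma,\rm L}-\mu_{\sigma,\rm R}$ are small compared with the cutoff $E_0$ of the low-energy theory, which is at most of the order of the minority Fermi energy. We write $V=V_\downarrow-V_\uparrow>0$. The barrier is assumed generic, meaning that no symmetry-allowed tunneling amplitude is tuned to zero and no localized level is tuned to the Fermi energy.

The reservoirs are solvable by the Bethe ansatz [10]. Charge rapidities fill $|k|<Q$ and spin rapidities fill $|\Lambda|<B$. The dressed charges [11] of the two conserved atom numbers obey

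$$
\begin{aligned}
\xi^\sigma_c(k)&=\delta_{\sigma\uparrow}+\int_{|\Lambda|<B}d\Lambda\,a(k-\Lambda)\,\xi^\sigma_s(\Lambda),\\
\xi^\sigma_s(\Lambda)&=\delta_{\sigma\downarrow}-\int_{|k|>Q}dk\,a(k-\Lambda)\,\xi^\sigma_c(k),
\end{aligned}\tag{2}
$$

where $a(k)=2c/[\pi(c^2+4k^2)]$ and $c=mg$. The rapidity densities $\rho_j=(\xi_j^\uparrow+\xi_j^\downarrow)/2\pi$ fix $Q$ and $B$ through $n=\int_{-Q}^Q\rho_c$ and $n_\downarrow=\int_{-B}^B\rho_s$. We define

$$
\begin{gathered}
G_{\sigma\sigma'}=\xi^\sigma_c(Q)\xi^{\sigma'}_c(Q)+\xi^\sigma_s(B)\xi^{\sigma'}_s(B),\\
K=G_{\downarrow\downarrow},\qquad \alpha=-\frac{G_{\uparrow\downarrow}}{K},\qquad \Delta_\uparrow=\frac{K}{\det G}.
\end{gathered}\tag{3}
$$

Let $N_\sigma$ count the atoms that have crossed the barrier. Integrating out the two sound modes gives an action with kernel $|\omega|G^{-1}$ (see Ref. [12] and Eqs. (22), (26), and (35) of Ref. [7]). Completing the square, we have

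$$
\mathcal A=\frac12\int d\omega\,|\omega|\Big[\Delta_\uparrow|N_\uparrow+\alpha N_\downarrow|^2+\frac{|N_\downarrow|^2}{K}\Big]+\int d\tau\,\mathcal U(N_\uparrow,N_\downarrow). \tag{4}
$$

The barrier term $\mathcal U$ has period one in each argument. The number $\alpha$ is the majority backflow that accompanies one minority atom when nothing obstructs the majority. In Sec. A of the Supplemental Material we prove that, for all $\gamma$ and $x$,

$$
0<K<1,\qquad 0<\alpha<1,\qquad 1<\Delta_\uparrow<2,\qquad \sum_{\sigma\sigma'}G_{\sigma\sigma'}\ge1. \tag{5}
$$

*Spin current and noise.*—The spin current is $\hat I_s=\dot N_\downarrow-\dot N_\uparrow$, with mean $I_s$. For $\omega>0$ we define

$$
S(\omega)=\lim_{t_0\to\infty}\frac{\langle \hat I_\omega^\dagger \hat I_\omega\rangle}{t_0},\qquad \hat I_\omega=\int_0^{t_0}dt\,e^{i\omega t}\hat I_s(t),\qquad F=\frac{S}{I_s}. \tag{6}
$$

This noise vanishes in the ground state and becomes the usual shot noise as $\omega\to0$.

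An opaque barrier pins both $N_\sigma$. Transport then consists of jumps by integer vectors $\mathbf q=(q_\uparrow,q_\downarrow)$, which carry spin $s_{\mathbf q}=q_\downarrow-q_\uparrow$. By Eq. (4), a jump and its reverse a time $\tau$ later cost the action $2\Delta_{\mathbf q}\ln(E_0\tau)$, where

$$
\Delta_{\mathbf q}=\mathbf q^TG^{-1}\mathbf q=\Delta_\uparrow(q_\uparrow+\alpha q_\downarrow)^2+q_\downarrow^2/K \tag{7}
$$

is the scaling dimension. Equation (5) gives $\Delta_{\mathbf q}>1$ for every $\mathbf q\neq0$. All jumps are thus irrelevant, and higher orders in their amplitudes $t_{\mathbf q}$ are suppressed by positive powers of $V/E_0$. The leading order is a sum of independent Poisson processes [13]:

$$
I_s=\sum_{\mathbf q}s_{\mathbf q}\Gamma_{\mathbf q},\qquad S(0)=\sum_{\mathbf q}s_{\mathbf q}^2\Gamma_{\mathbf q},\qquad \Gamma_{\mathbf q}\propto|t_{\mathbf q}|^2E_{\mathbf q}^{2\Delta_{\mathbf q}-1}\theta(E_{\mathbf q}), \tag{8}
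$$

with $E_{\mathbf q}=q_\uparrow V_\uparrow+q_\downarrow V_\downarrow$. Three processes matter.

| Process | $\mathbf q$ | Spin | Dimension |
|---|---|---|---|
| Majority atom | $(-1,0)$ | 1 | $\Delta_\uparrow$ |
| Minority atom | $(0,1)$ | 1 | $\Delta_\downarrow=\alpha^2\Delta_\uparrow+1/K$ |
| Spin flip | $(-1,1)$ | 2 | $\Delta_{\rm f}=(1-\alpha)^2\Delta_\uparrow+1/K$ |

Indeed, all three dimensions lie below $\Delta_\uparrow+1/K$. Apart from the reverses of these jumps, any other jump with $|q_\downarrow|=1$ has $|q_\uparrow+\alpha q_\downarrow|>1$ and lies above this value. So does any jump with $|q_\downarrow|\ge2$, because $3/K>\Delta_\uparrow$. Multiples of $(1,0)$ give only higher powers of $V_\uparrow$. Equation (5) also shows that $\Delta_{\rm f}=\sum_{\sigma\sigma'}G_{\sigma\sigma'}/\det G$ always exceeds $\Delta_\uparrow$.

We next allow any transparency, in the strongly polarized limit $x\to0$. Here $K=1-O(x)$ and $\Delta_\uparrow=1+O(x^2)$ (Sec. B). Majority tunneling becomes marginal and must be kept to all orders. It is described by the Fermi-level transmission probability $\mathcal T=1-\mathcal R$. The slow minority atoms are still almost always reflected, so their transfer rate $\Gamma$ remains small.

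For $0<\mathcal T\le1$, define $\nu\in[0,1)$ and $s$ by

$$
\sin\frac{\pi\nu}{2}=\sqrt{\mathcal R}\,\sin\pi\alpha,\qquad s=1+\alpha-\frac\nu2\,\frac{\sqrt{\mathcal R}\,\cos\pi\alpha}{\cos(\pi\nu/2)}. \tag{9}
$$

For $V_\uparrow=0$ and $\omega\gg\Gamma(V)$, we derive in Sec. C

$$
\begin{gathered}
I_s=s\,\Gamma(V),\qquad \Gamma(E)\propto E^{1+\nu^2/2}\,\theta(E),\\
S(\omega)=s^2\,\Gamma(V-\omega)+\frac{\mathcal{RT}\sin^2\pi\alpha}{\pi^2}\sum_\pm\int_1^\infty\!\!\int_1^\infty\frac{dy\,dy'\,(rr')^{\pm\nu}}{(y+y')^2}\,\Gamma\Big(V-\omega\frac{y+y'}2\Big),
\end{gathered}\tag{10}
$$

where $r=(y-1)/(y+1)$ and $r'=(y'-1)/(y'+1)$. Thus $s$ is the mean spin transferred per minority atom.

*Fano factor for spin transport.*—Consider the opaque barrier under either of two conditions: only the minority is biased ($V_\uparrow=0$), or the current is a pure spin current (zero mass flow). To leading order, the majority rate $\Gamma_\uparrow$ is zero in the first case and equals $\Gamma_\downarrow$ in the second. The outcome depends on the sign of $\Delta_{\rm f}-\Delta_\downarrow=(1-2\alpha)\Delta_\uparrow$.

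If $\alpha<1/2$, then $\Delta_{\rm f}$ exceeds both single-atom dimensions and spin flips are negligible as $V\to0$. If $\alpha>1/2$, then $\Gamma_\downarrow/\Gamma_{\rm f}\to0$, and hence $\Gamma_\uparrow/\Gamma_{\rm f}\to0$. Under both conditions, Eq. (8) gives our first main result:

$$
\boxed{\;\lim_{V\to0}F(\omega=0)=\begin{cases}1,&\alpha(\gamma,x)<1/2,\\[2pt] 2,&\alpha(\gamma,x)>1/2.\end{cases}\;}\tag{11}
$$

The boundary is a property of the bulk gas and does not depend on the barrier. The biasing condition does matter. For $V_\uparrow=-V_\downarrow$, the inequality $\Delta_{\rm f}>\Delta_\uparrow$ gives $F\to1$ at every coupling, because majority atoms mask the magnons.

The spin-flip amplitude need not be put in by hand. Two opposite single-atom jumps separated by an imaginary time $\tau$ fuse into a spin flip with the positive weight $|\tau|^{-2\alpha\Delta_\uparrow}$. For $\alpha>1/2$ the integral over $\tau$ is dominated by short times and generates a local amplitude $t_{\rm f}\propto t_\uparrow t_\downarrow$.

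Both regimes occur. As $x\to0$,

$$
\alpha=\frac2\pi\arctan\frac{\gamma}{2\pi}. \tag{12}
$$

This is the derivative of McGuire's polaron energy [14] with respect to $\mu_\uparrow$, and hence the number of majority atoms that one minority atom displaces [15]. Magnons take over when more than half an atom is displaced. Including the first correction in $x$ (Sec. B), the critical coupling is

$$
\gamma_c=2\pi\Big[1+\frac32x+O(x^2)\Big]. \tag{13}
$$

Polarization is essential. A balanced gas with charge Luttinger parameter $K_c\in[1/2,1]$ has $\alpha=(1-K_c)/(1+K_c)\le1/3$.

Our second main result follows from Eq. (10) in the window $\Gamma\ll\omega\ll V$:

$$
\boxed{\;F=s+\frac{2\mathcal{RT}\sin^2\pi\alpha}{\pi^2s}\Big[\ln\frac V\omega+C(\nu)\Big],\;}\tag{14}
$$

$$
C(\nu)=\psi(1)-\psi\Big(2+\frac{\nu^2}2\Big)-1+\sum_{j=1}^\infty\frac{\nu^2(3j^2-\nu^2)}{j\,(j^2-\nu^2)^2}, \tag{15}
$$

where $\psi$ is the digamma function. The limit $x\to0$ is taken first. Finite-bias corrections vanish as $(V/E_0)^{1-\nu}$, up to logarithms. The logarithm in Eq. (14) has the same origin as the one found by Levitov, Lee, and Lesovik for voltage pulses of noninteger flux [16]. Here the tunneling atoms themselves supply the pulses.

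The minority tunneling amplitude cancels from Eq. (14), so the junction enters only through $\gamma$ and $\mathcal T$. Since a fully polarized gas is noninteracting, $\mathcal T$ is the one-particle transmission of $U(z)$, provided the barrier traps no minority atom. For a rectangular barrier it ranges from nearly zero up to one, which it reaches at the above-barrier resonances.

Three limits are of interest.

(i) For $\mathcal T\to0$, we have $\nu/2\to\min(\alpha,1-\alpha)$. Then $F\to1$ for $\gamma<2\pi$ and $F\to2$ for $\gamma>2\pi$, in agreement with Eq. (11).

(ii) For $\mathcal T=1$, the minority atom takes its whole depletion cloud through the barrier, and

$$
F=1+\frac2\pi\arctan\frac{\gamma}{2\pi}. \tag{16}
$$

This crossover from one to two is due to a single carrier of fractional spin. An intermediate Fano factor therefore need not indicate a mixture of quasiparticles and magnons.

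(iii) When $\mathcal T$ and $\zeta=\gamma/2\pi-1$ tend to zero at fixed $\zeta^2/\mathcal T$, we have $\cos(\pi\nu/2)\simeq\sqrt{\zeta^2+\mathcal T}$. The $j=1$ term dominates Eq. (15), and

$$
F=\frac{1+3P}{1+P},\qquad P=\frac12\Big(1+\frac{\zeta}{\sqrt{\zeta^2+\mathcal T}}\Big). \tag{17}
$$

This is the Fano factor of a mixture with spin-flip probability $P$. The transition is rounded over a width $\sqrt{\mathcal T}$ in $\zeta$, with $F=5/3$ at its center. Since $1-\nu$ is small here, this limit is approached slowly as the bias is lowered.

*Conclusion.*—Magnon-dominated spin noise follows from the contact Hamiltonian of a one-dimensional Fermi gas, with no approximation in the coupling and no ferromagnetic instability. For an opaque barrier, the crossover proposed in Ref. [4] sharpens into the transition of Eq. (11). For a strongly polarized gas, Eq. (14) gives the Fano factor at every repulsion and transparency, and connects the integer values to a fractional one. These results concern one dimension and low bias. They do not settle the three-dimensional, large-bias problem. The critical coupling is moderate, so a test in atomic waveguides with the noise readout proposed in Ref. [17] would mainly require a temperature well below the minority Fermi energy.

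## Supplemental Material: Derivation of the exponent bounds and the noise

### A. Proof of Eq. (5)

*Form of the equations.* For bare charges $(b_c,b_s)$, the standard dressed-charge equations [11] are

$$
\xi_c=b_c+\int_{-B}^Ba\,\xi_s,\qquad \xi_s=b_s+\int_{-Q}^Qa\,\xi_c-\int_{-B}^B(a*a)\,\xi_s ,
$$

where each integral is a convolution. The bare charges are $(1,-1)$ for $\uparrow$ and $(0,1)$ for $\downarrow$. Extend the first equation to all $k$, convolve it with $a$, and use $\int a=1$. Eliminating the $a*a$ term from the second equation then gives Eq. (2).

*Positivity.* On $k>Q$ and $0<\Lambda<B$, consider the systems

$$
f_c=C_c+A_p^Tf_s,\qquad f_s=C_s-A_pf_c,\qquad A_p(\Lambda,k)=a(k-\Lambda)+p\,a(k+\Lambda), \tag{S1}
$$

with constants $C_c,C_s$ and parity $p=\pm1$. The functions $\xi^\uparrow$ and $\xi^\downarrow$ are the $p=1$ solutions with $(C_c,C_s)=(1,0)$ and $(0,1)$, respectively. Let $\eta$ be the $p=-1$ solution with $(C_c,C_s)=(1,0)$.

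Both kernels are positive. Since $Q>0$ and $B<\infty$, we have $\sup A_p1<1$ and $\sup A_p^T1<1$. For $L=A_pA_p^T$ or $L=A_p^TA_p$, it follows that

$$
f=(1+L)^{-1}1=\sum_{j\ge0}L^{2j}(1-L1)>0,\qquad f=1-Lf<1 .
$$

The functions $\xi_s^\downarrow$, $\xi_c^\uparrow$, and $\eta_c$ are of this form. Inserting them in Eq. (S1) gives

$$
\xi_c^\uparrow,\ -\xi_s^\uparrow,\ \xi_c^\downarrow,\ \xi_s^\downarrow,\ \eta_c,\ -\eta_s\ \in(0,1). \tag{S2}
$$

Let $Z$ be the matrix with rows $(\xi_c^\sigma(Q),\xi_s^\sigma(B))$. These signs give $\det Z>0$, so $G=ZZ^T$ is positive definite and $K>0$.

*An identity.* Differentiating Eq. (S1) gives

$$
f_c'=\int_0^B d\Lambda\,[a'(k-\Lambda)+p\,a'(k+\Lambda)]f_s,\qquad f_s'=\int_Q^\infty dk\,[a'(k-\Lambda)-p\,a'(k+\Lambda)]f_c .
$$

For solutions $f$ and $h$ of parities $p$ and $\tilde p$, evaluate $\int_0^B(f_sh_s)'-\int_Q^\infty(f_ch_c)'$. The terms containing $a'(k-\Lambda)$ cancel. Since $a'(k+\Lambda)<0$, what remains is

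$$
\begin{aligned}
f_c(Q)h_c(Q)+f_s(B)h_s(B)={}&f_c(\infty)h_c(\infty)+f_s(0)h_s(0)\\
&+(p+\tilde p)\int_0^B\!d\Lambda\int_Q^\infty\!dk\,|a'(k+\Lambda)|\,(f_ch_s+h_cf_s).
\end{aligned}\tag{S3}
$$

*Bounds on $\Delta_\uparrow$.* We have $\eta_c(\infty)=1$, $\eta_s(0)=0$, and $\xi_c^\sigma(\infty)=\delta_{\sigma\uparrow}$. With $f=\xi^\sigma$ and $h=\eta$, Eq. (S3) reads $Z\,(\eta_c(Q),\eta_s(B))^T=(1,0)^T$. Therefore

$$
\Delta_\uparrow=(G^{-1})_{\uparrow\uparrow}=\eta_c(Q)^2+\eta_s(B)^2<2 .
$$

With $f=h=\eta$, it gives

$$
\Delta_\uparrow=1+4\int_0^B\!d\Lambda\int_Q^\infty\!dk\,|a'(k+\Lambda)|\,\eta_c\,|\eta_s|>1. \tag{S4}
$$

*Bounds on $K$ and $\alpha$.* Define

$$
w_\sigma(\Lambda)=\delta_{\sigma\downarrow}-2\int_Q^\infty dk\,a(k+\Lambda)\,\xi_c^\sigma(k).
$$

Since $\xi_c^\sigma>0$, we have $w_\sigma'>0$. Since $a(k-\Lambda)\ge a(k+\Lambda)$, we have $\xi_s^\sigma\le w_\sigma$, with equality at $\Lambda=0$. Equation (S3) then yields

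$$
\begin{aligned}
G_{\sigma\downarrow}&=w_\sigma(0)w_\downarrow(0)+\int_0^B d\Lambda\,(w_\sigma'\xi_s^\downarrow+w_\downarrow'\xi_s^\sigma)\\
&\le w_\sigma(0)w_\downarrow(0)+\int_0^B d\Lambda\,(w_\sigma w_\downarrow)'=w_\sigma(B)\,w_\downarrow(B).
\end{aligned}
$$

Now $0<\xi_s^\downarrow(B)\le w_\downarrow(B)<1$ and $w_\uparrow(B)<0$. Hence $K<1$ and $\alpha>0$.

Finally, the rapidity density $\rho_s$ is nonnegative, so $2\pi\rho_c\ge1$ by Eq. (2). Thus

$$
K(1-\alpha)=2\pi[\rho_c(Q)\xi_c^\downarrow(Q)+\rho_s(B)\xi_s^\downarrow(B)]>0,
$$

$$
\sum_{\sigma\sigma'}G_{\sigma\sigma'}=4\pi^2[\rho_c(Q)^2+\rho_s(B)^2]\ge1 .
$$

This completes the proof of Eq. (5).

### B. Strong polarization

Put $\alpha_0=\int_{|k|>Q}a=(2/\pi)\arctan(c/2Q)$ and $\beta=\int_{|k|>Q}a^2$. Iterating Eq. (2), with errors $O(B^2)$, we find

$$
\begin{aligned}
\xi_c^\uparrow(Q)&=1-2B\alpha_0a(Q),&\qquad \xi_s^\uparrow(B)&=-\alpha_0(1-2B\beta),\\
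\xi_c^\downarrow(Q)&=2Ba(Q),&\qquad \xi_s^\downarrow(B)&=1-2B\beta .
\end{aligned}
$$

To the same order,

$$
K=1-4B\beta,\quad \alpha=\alpha_0-2Ba(Q),\quad n_\downarrow=\frac{(1-\alpha_0)B}{\pi},\quad n=\frac Q\pi+(1-\alpha_0)n_\downarrow .
$$

Setting $B=0$ gives Eq. (12). Because $\eta_s(\Lambda)=O(\Lambda)$, Eq. (S4) gives $\Delta_\uparrow=1+O(x^2)$.

Near $\alpha_0=1/2$ we have $B\simeq2xQ$, $a(Q)\simeq1/(2\pi Q)$, and $c/2Q\simeq(\gamma/2\pi)(1+x/2)$. Hence, to first order in $x$ and $\gamma/2\pi-1$,

$$
\alpha-\frac12=\frac1\pi\Big(\frac\gamma{2\pi}-1+\frac x2\Big)-\frac{2x}{\pi}.
$$

The right-hand side vanishes at the coupling in Eq. (13).

### C. Current and noise at arbitrary transparency

*Scattering matrix.* Set $\Delta_\uparrow=K=1$ and $\tilde N=N_\uparrow+\alpha N_\downarrow$. In Eq. (4), $\tilde N$ is then the transferred number of a free spinless Fermi gas. When $N_\downarrow$ is pinned at an integer $l$, the barrier term is $\mathcal U(\tilde N-\alpha l,0)$. Its first harmonic is one-particle backscattering, and its higher harmonics are irrelevant. The shift $\alpha l$ multiplies the two reflection amplitudes by $e^{\pm2\pi i\alpha l}$. With Pauli matrices acting on the two sides of the junction, the scattering matrix is

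$$
\mathsf S_l=D^l\big(\sqrt{\mathcal R}+i\sqrt{\mathcal T}\sigma^x\big)D^l,\qquad D=e^{i\pi\alpha\sigma^z}.
$$

A minority transfer rotates all fermions that leave afterward by $\mathsf S_{l+1}\mathsf S_l^{-1}=D^lWD^{-l}$, where

$$
W=\mathcal T+\mathcal R\cos2\pi\alpha+i\mathcal R\sin2\pi\alpha\,\sigma^z+i\sqrt{\mathcal{RT}}\,\big[(1-\cos2\pi\alpha)\sigma^x+\sin2\pi\alpha\,\sigma^y\big].
$$

Write $W=e^{i\pi\nu\,\mathbf e\cdot\boldsymbol\sigma}$ with a unit vector $\mathbf e$. Comparing components gives the first relation in Eq. (9), together with

$$
e_z=\frac{\sqrt{\mathcal R}\cos\pi\alpha}{\cos(\pi\nu/2)},\qquad e_\perp^2\sin^2\pi\nu=4\mathcal{RT}\sin^2\pi\alpha, \tag{S5}
$$

where $e_\perp^2=1-e_z^2$. Conjugation by $D^l$ changes neither quantity.

*Tunneling operator.* We represent the sudden rotation by a vertex operator, as in the theory of the Fermi-edge singularity [18]. Let $\mathbf J=\frac12\tilde\psi^\dagger\boldsymbol\sigma\tilde\psi$ be the currents of the outgoing fermions, so that $\dot{\tilde N}=J^z-J^z_{\rm in}$. Decompose $J^z=e_zJ^\parallel+e_\perp J^\perp$ relative to $\mathbf e$.

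Bosonize in the eigenbasis of $W$, with a relative field obeying $\langle\phi(t)\phi(0)\rangle=-\ln(it+0)$. Then $J^\parallel\propto\partial_t\phi$ and $J^\perp=\cos(\sqrt2\phi)/2\pi$. The rotation is generated by $e^{i\nu\phi/\sqrt2}$, which has dimension $\nu^2/4$ and adds $\nu/2$ to $\int J^\parallel dt$. The sign of this charge is fixed by the case $\mathcal T=0$, $\alpha<1/2$, where $\tilde N$ follows the shift $\alpha$ of the potential.

The other operators that produce the same rotation and conserve the majority number have $\nu\to\nu-2j$ with integer $j$, or are descendants. Their dimensions are larger by at least $1-\nu>0$. At low bias the tunneling term is therefore

$$
\lambda e^{-iVt}\mathcal O(t)+{\rm H.c.},\qquad \mathcal O=\mathcal O_\downarrow\, e^{i\nu\phi/\sqrt2},\qquad \Delta=1+\frac{\nu^2}4 .
$$

Here $\mathcal O_\downarrow$ is the dimension-one vertex operator that transfers one minority atom. The rate is

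$$
\Gamma(E)=|\lambda|^2\int du\,\frac{e^{iEu}}{(iu+0)^{2\Delta}}\ \propto\ E^{2\Delta-1}\theta(E). \tag{S6}
$$

*Mean current.* We have $\hat I_s=(1+\alpha)\dot N_\downarrow-\dot{\tilde N}$. The current $J^\perp$ changes the conserved charge of $\phi$, so its average between $\mathcal O^\dagger$ and $\mathcal O$ vanishes. Each event thus transfers the mean spin $s=1+\alpha-\nu e_z/2$. With Eq. (S5), this is Eq. (9).

*Noise.* For $\omega>0$, the incoming currents and the unperturbed outgoing currents annihilate the vacuum. At order $|\lambda|^2$, only the first-order scattered state therefore contributes to Eq. (6):

$$
S(\omega)=|\lambda|^2\int du\,e^{iVu}\,\big\langle\mathcal O^\dagger(u)\,\hat I_\omega^{{\rm out}\,\dagger}\hat I^{\rm out}_\omega\,\mathcal O(0)\big\rangle. \tag{S7}
$$

The condition $\Gamma\ll\omega$ ensures that two events rarely fall within the time $1/\omega$. The correlator is analytic for ${\rm Im}\,u<0$. We evaluate it at $u=-2ib$ with $b>0$, placing $\mathcal O^\dagger$ at $-ib$ and $\mathcal O$ at $ib$. We denote averages normalized by $\langle\mathcal O^\dagger\mathcal O\rangle$ by $\langle\cdots\rangle_b$.

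The part of $\hat I_\omega^{\rm out}$ that is linear in the boson fields has the commutator $s\,e^{i\omega t}\mathcal O(t)$ with $\mathcal O(t)$. It contributes $s^2e^{-2\omega b}$. Its cross terms with $J^\perp$ vanish by charge conservation. For the transverse part, the Gaussian average of four vertex operators is

$$
\langle J^\perp(t')J^\perp(t)\rangle_b=\frac1{16\pi^2}\int_0^\infty d\varepsilon\,\varepsilon\,e^{-i\varepsilon(t'-t)}\sum_\pm\Big[\frac{\Phi(t)}{\Phi(t')}\Big]^{\pm1},\qquad \Phi(t)=\Big(\frac{t-ib}{t+ib}\Big)^\nu .
$$

On the real axis $\Phi$ is a continuous phase factor. For $\Omega>0$, we deform the Fourier integral around the cut $t=iby$, $y>1$. The endpoint singularity is integrable because $\nu<1$, and

$$
\Big|\int dt\,e^{i\Omega t}\,\Phi(t)^{\pm1}\Big|=2b\sin\pi\nu\int_1^\infty dy\,r^{\pm\nu}e^{-\Omega by}.
$$

Setting $\Omega=\omega+\varepsilon$, squaring, and integrating over $\varepsilon$ gives

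$$
\langle J_\omega^{\perp\dagger}J^\perp_\omega\rangle_b=\frac{\sin^2\pi\nu}{4\pi^2}\sum_\pm\int_1^\infty\!\!\int_1^\infty\frac{dy\,dy'\,(rr')^{\pm\nu}}{(y+y')^2}\,e^{-\omega b(y+y')}.
$$

Now continue $2b\to iu$ in Eq. (S7). By Eq. (S6), each factor $e^{-2bE}$ becomes $\Gamma(V-E)$. Multiplying the transverse term by $e_\perp^2$ and using Eq. (S5) gives Eq. (10).

*Low frequency.* Divide the double integral in Eq. (10) by $\Gamma(V)$ and write $(rr')^{\pm\nu}=1+[(rr')^{\pm\nu}-1]$. With $v=y+y'$, the first part is

$$
\int_2^{2V/\omega}dv\,\frac{v-2}{v^2}\Big(1-\frac{\omega v}{2V}\Big)^{2\Delta-1}=\ln\frac V\omega-1+\psi(1)-\psi(2\Delta)+o(1).
$$

The second part converges absolutely at $\omega=0$. Since $dy\,dy'/(y+y')^2=dr\,dr'/(1-rr')^2$, it tends to

$$
\int_0^1\!\!\int_0^1dr\,dr'\,\frac{(rr')^{\pm\nu}-1}{(1-rr')^2}=\sum_{j\ge1}\Big[\frac j{(j\pm\nu)^2}-\frac1j\Big].
$$

The average of this expression over the two signs is the series in Eq. (15). Adding both parts, summing over the signs, and dividing $S$ by $I_s=s\,\Gamma(V)$ gives Eq. (14).
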